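\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{A failure of club guessing at $\aleph_{\omega+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Starting from infinitely many supercompact cardinals, we construct a model in which $\aleph_\omega$ is a strong limit and there are $\aleph_{\omega+2}$ many clubs of $\aleph_{\omega+1}$ such that, in the intersection of any $\aleph_{\omega+1}$ many of them, the cofinalities are bounded below $\aleph_\omega$. This answers a question of Eisworth and Shelah about club guessing and a question of Benhamou, Garti, and Poveda about Galvin's property.
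\end{abstract}

\maketitle

For a singular cardinal $\mu$, call a set $X \subseteq \mu^+$ \emph{wide} if the cofinalities of the members of $X$ are unbounded in $\mu$. The club guessing theorems of Shelah \cite{shelah} provide, for each regular $\theta < \mu$, a list of $\mu^+$ many sets of order type $\theta$ such that every club of $\mu^+$ contains a set on the list. In the construction of strong colorings one wants a list of wide sets. Eisworth and Shelah \cite{ES} proved that there is such a list whenever $\mu$ has uncountable cofinality. More precisely, for any stationary $S \subseteq \mu^+ \cap \cof(\cf(\mu))$, they found clubs $X_\delta \subseteq \delta$ of order type $\cf(\mu)$, for $\delta \in S$, such that the cofinalities of the nonaccumulation points of $X_\delta$ increase to $\mu$ and every club of $\mu^+$ contains $X_\delta$ for stationarily many $\delta$. When $\cf(\mu) = \omega$ they obtained only a substitute, in which the sets $X_\delta$ are larger and need not be contained in the given club. They asked whether the theorem itself is true in this case.

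A related problem concerns intersections of clubs. Galvin proved that if $2^\kappa = \kappa^+$, then among any $\kappa^{++}$ many clubs of $\kappa^+$ there are $\kappa^+$ many whose intersection is a club (see \cite{BHM}). For regular $\kappa$, Abraham and Shelah \cite{AS} forced a strong failure of this property, in which all such intersections have size less than $\kappa$. Benhamou, Garti, and Poveda \cite{BGP} showed that Galvin's property can fail at the successor of a singular strong limit cardinal $\mu$, and in particular at $\aleph_{\omega+1}$, but they left the strong failure open. They asked whether \textsf{ZFC} proves that among any $\mu^{++}$ many clubs of $\mu^+$ there are $\mu^+$ many whose intersection has size at least $\mu$. As far as we know, both questions have remained open.

A natural approach is to add the clubs while $\mu$ is still a large cardinal and to singularize $\mu$ afterwards, as is done in \cite{BGP}. But Prikry forcing itself creates a guessing sequence. If $\delta$ has cofinality $\mu$ in the ground model, then the image of the Prikry sequence under a continuous cofinal map from $\mu$ into $\delta$ is wide, and every club of $\mu^+$ contains a tail of one of these images. In \cite{BGP} it is also shown that Prikry, Magidor, and Radin forcing can destroy the strong failure of Galvin's property.

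In this paper we give a negative answer to both questions, by adding the clubs simultaneously with many Prikry sequences. We prove the consistency of the statement that $\aleph_\omega$ is a strong limit and there are $\aleph_{\omega+2}$ many clubs of $\aleph_{\omega+1}$ such that no wide set is contained in more than $\aleph_\omega$ many of them. In this model, for any list of $\aleph_{\omega+1}$ many $\omega$-sequences whose cofinalities converge to $\aleph_\omega$, there is a club which has finite intersection with all of them.

Our method is adapted from the mixed support iteration of Gilton and Krueger \cite{GK}. In their forcing the approximations to the clubs are names over the Cohen part alone, and end-extension is only required to be forced by that part. A second ordering $\le^*$ freezes the Cohen part, and by mixing names any extension can be absorbed into a $\le^*$-extension \cite[Proposition 1.13]{GK}. Names of this kind go back to the product of Abraham and Shelah \cite{AS}. We replace the Cohen reals by Prikry sequences, and we allow only names with the property that an ordinal of large cofinality, once it enters the club, reveals a long initial segment of the corresponding Prikry sequence. The Prikry part of our poset is not new. It is a version of the diagonal extender based forcing of Gitik and Magidor (\cite{GM}, \cite{gitikhandbook}), with collapses interleaved as in a forcing of Gitik presented in \cite{PRS}, and with ultrafilters on sets of functions in the manner of Merimovich \cite{merimovich}.

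\bigskip

The reader should know the basic theory of forcing and elementary embeddings. No background on extender based forcing is needed, since we prove everything which we use about it.

Section 1 introduces the names, defines the forcing poset, and establishes the mixing property and the chain condition. Section 2 shows that names can be mixed along a whole set of measure one, and derives from this the Prikry property and the cardinal structure of the generic extension. Section 3 contains the proof of the consistency result.

\section{Labellings and the Forcing Poset}

For the rest of the paper, assume \textsf{GCH} and fix an increasing sequence $\langle \kappa_n : n < \omega \rangle$ of supercompact cardinals. Let $\mu := \sup_n \kappa_n$, $\lambda := \mu^{++}$, and $\kappa_{-1} := \omega$. Unless we say otherwise, cofinalities and successor cardinals are computed in the ground model $V$.

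Let $\Sigma$ be the set of finite sequences $\sigma$ such that $\sigma(n) < \kappa_n$ for all $n < |\sigma|$. Two members of $\Sigma$ are \emph{comparable} if one is an initial segment of the other. A \emph{limit point} of a set of ordinals $D$ is a limit ordinal $\delta$ such that $\sup(D \cap \delta) = \delta$.

We begin with the objects which will serve as names for closed sets.

\begin{definition}\label{labelling}
A \emph{labelling} is a function $u$ from a closed and bounded subset of $\mu^+$, possibly empty, into $\Sigma$ such that for all $\alpha \in \dom(u)$:
\begin{enumerate}
	\item $\cf(\alpha) \le \kappa_{|u(\alpha)|}$;
	\item if $\alpha$ is a limit point of $\dom(u)$, then $u(\alpha) \subseteq u(\beta)$ for all large enough $\beta \in \dom(u) \cap \alpha$.
\end{enumerate}
For $t \in \prod_n \kappa_n$, possibly in an outer model, let
$$
u[t] := \{ \alpha \in \dom(u) : u(\alpha) \subseteq t \}.
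$$
For $\sigma \in \Sigma$, let $u / \sigma$ be the function which is defined at those $\alpha \in \dom(u)$ such that $u(\alpha)$ is comparable with $\sigma$, and which has the value $u(\alpha) \cup \sigma$ at such an $\alpha$.
\end{definition}

Thus $u$ names the set $u[t]$, and $u / \sigma$ is what becomes of this name once we know that $\sigma \subseteq t$. The purpose of the next definition is to limit the number of names which can be used near a given ordinal.

\begin{definition}\label{catalogue}
A \emph{catalogue of height $\gamma$}, where $\gamma < \mu^+$, is a function $W$ with domain $\gamma+1$ such that each $W(\delta)$ is a set of at most $\mu$ many partial functions from $\delta$ into $\Sigma$. A labelling $u$ \emph{obeys} $W$ if $\dom(u) \subseteq \gamma+1$ and, for every limit point $\delta$ of $\dom(u)$, there are $w \in W(\delta)$, $\beta < \delta$, and $m < \omega$ such that for all $\alpha \in \dom(u)$,
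$$
(\beta < \alpha < \delta \ \textrm{ and } \ |u(\alpha)| > m) \implies u(\alpha) = w(\alpha).
$$
\end{definition}

\begin{lemma}\label{basiclabel}
Let $u$ be a labelling, $\sigma \subseteq \tau$ in $\Sigma$, and $t \in \prod_n \kappa_n$.
\begin{enumerate}
	\item $u[t]$ is closed;
	\item $u / \sigma$ is a labelling, and it obeys any catalogue which $u$ obeys;
	\item $(u / \sigma) / \tau = u / \tau$, and if all values of $u$ extend $\sigma$ then $u / \sigma = u$;
	\item if $\sigma \subseteq t$, then $(u / \sigma)[t] = u[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha$ is a limit point of $u[t]$, then $\alpha \in \dom(u)$, and by Definition \ref{labelling}(2) we have $u(\alpha) \subseteq u(\beta) \subseteq t$ for some $\beta$. This proves (1). An initial segment of a sequence comparable with $\sigma$ is comparable with $\sigma$, so the same argument shows that $\dom(u / \sigma)$ is closed. Passing from $u$ to $u / \sigma$ does not shorten any value and preserves inclusions between values, so $u / \sigma$ is a labelling. Any value of $u / \sigma$ which is longer than $\sigma$ equals the corresponding value of $u$. So in Definition \ref{catalogue} we can keep $w$ and $\beta$ and replace $m$ by $\max\{m,|\sigma|\}$. Statements (3) and (4) are immediate from the definitions.
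\end{proof}

Next we describe the ultrafilters and the collapses. Laver \cite{laver} proved that for any supercompact $\kappa$ there is a function $g : \kappa \to V_\kappa$ such that, for every cardinal $\theta \ge \kappa$ and every $y \in H(\theta^+)$, there is an elementary embedding $j : V \to M$ with critical point $\kappa$ satisfying $j(\kappa) > \theta$, $M^\theta \subseteq M$, and $j(g)(\kappa) = y$. So for each $n$ we can fix $g_n : \kappa_n \to V_{\kappa_n}$ and $j_n : V \to M_n$ with critical point $\kappa_n$ such that
$$
j_n(\kappa_n) > \lambda, \qquad M_n^\lambda \subseteq M_n, \qquad j_n(g_n)(\kappa_n) = \mu^+.
$$

\begin{notation}
Let $Z_n$ be the set of ordinals $\rho$ such that $\kappa_{n-1} < \rho < \kappa_n$ and $g_n(\rho)$ is a regular cardinal greater than $\rho$. For $\rho \in Z_n$, let $\bar\rho := g_n(\rho)$ and
$$
\q(\rho) := \col(\kappa_{n-1}^+,\bar\rho) \times \col(\bar\rho^{++}, <\! \kappa_n).
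$$
We refer to the two coordinates of a condition in $\q(\rho)$ as its \emph{left} and \emph{right components}.
\end{notation}

The poset $\q(\rho)$ has size $\kappa_n$. The componentwise union of a descending sequence in $\q(\rho)$ of length at most $\kappa_{n-1}$ is again a condition.

\begin{notation}
Let $a \subseteq \lambda$ have size less than $\kappa_n$. Let $O_n(a)$ be the set of pairs $(\rho,x)$ such that $\rho \in Z_n$, $|a| < \rho$, and $x : a \to \bar\rho^+$. For $\nu = (\rho,x)$ in $O_n(a)$ and $b \subseteq a$, let $\nu \restrict b := (\rho, x \restrict b)$. Let $x_a$ be the function with domain $j_n(a) = j_n[a]$ which maps $j_n(i)$ to $i$, and define
$$
U_n(a) := \{ A \subseteq O_n(a) : (\kappa_n,x_a) \in j_n(A) \}.
$$
For a function $h$ whose domain is in $U_n(a)$, let $[h] := j_n(h)(\kappa_n,x_a)$.
\end{notation}

\begin{lemma}\label{measures}
Let $a$ and $b$ be subsets of $\lambda$ of size less than $\kappa_n$.
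\begin{enumerate}
	\item $U_n(a)$ is a $\kappa_n$-complete ultrafilter on $O_n(a)$;
	\item $|O_n(a)| \le \kappa_n$, and for each $\rho \in Z_n$, at most $\bar\rho^+$ many members of $O_n(a)$ have first coordinate $\rho$;
	\item if $b \subseteq a$ and $B \in U_n(b)$, then $\{ \nu \in O_n(a) : \nu \restrict b \in B \} \in U_n(a)$;
	\item if $i \ne i'$ are in $a$, then $\{ (\rho,x) \in O_n(a) : x(i) \ne x(i') \} \in U_n(a)$;
	\item if $\dom(h) \in U_n(a)$, $\dom(h') \in U_n(b)$, and $[h] = [h']$, then the set of $\nu$ such that $h(\nu \restrict a)$ and $h'(\nu \restrict b)$ are defined and equal is in $U_n(a \cup b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the closure of $M_n$, the function $x_a$ is in $M_n$, and $\lambda$ is the successor of $j_n(g_n)(\kappa_n) = \mu^+$ in $M_n$. So $(\kappa_n,x_a) \in j_n(O_n(a))$, which gives (1). Statement (2) follows from \textsf{GCH}. The other statements hold because $x_a$ is injective and $x_a \restrict j_n(b) = x_b$ whenever $b \subseteq a$.
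\end{proof}

We can now define the forcing poset. For each $i < \lambda$ it adds a sequence $t_i \in \prod_n \kappa_n$ and a club $C_i \subseteq \mu^+$. In the definition, $f(i)$ is an initial segment of $t_i$ and $u_i$ names an initial segment of $C_i$.

\begin{definition}\label{poset}
A condition $p \in \p$ consists of the following objects:
\begin{enumerate}
	\item a natural number $\ell$, called the \emph{length} of $p$, and for each $k < \ell$, an ordinal $\rho_k \in Z_k$ and a condition $c_k \in \q(\rho_k)$;
	\item a set $s \subseteq \lambda$ and a function $f : s \to \Sigma$ such that $|f(i)| \ge \ell$ for all $i \in s$, and for all $k \ge \ell$ the set
	$$
	a_k := \{ i \in s : |f(i)| \le k \}
	$$
	has size less than $\kappa_k$;
	\item for each $k \ge \ell$, a set $A_k \in U_k(a_k)$ and a function $H_k$ on $A_k$ such that $H_k(\rho,x) \in \q(\rho)$ and the right component of $H_k(\rho,x)$ depends only on $\rho$;
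	\item an ordinal $\gamma < \mu^+$ and a catalogue $W$ of height $\gamma$;
	\item for each $i \in s$, a labelling $u_i$ which obeys $W$ and all of whose values extend $f(i)$.
\end{enumerate}
\end{definition}

We write $\ell^p$, $s^p$, $a_k^p$, and so on, for the objects associated with $p$. Note that $|s^p| \le \mu$, since $s^p$ is the union of the sets $a_k^p$.

\begin{definition}\label{order}
For $p$ and $q$ in $\p$, let $q \le p$ if:
\begin{enumerate}
	\item $\ell^q \ge \ell^p$, and for all $k < \ell^p$, $\rho_k^q = \rho_k^p$ and $c_k^q \le c_k^p$;
	\item $s^p \subseteq s^q$, and for all $i \in s^p$, $f^p(i) \subseteq f^q(i)$ and $|f^q(i)| = \max \{ |f^p(i)|, \ell^q \}$;
	\item if $\ell^p \le k < \ell^q$, then the pair $\nu_k := (\rho_k^q, \langle f^q(i)(k) : i \in a_k^p \rangle)$ is in $A_k^p$, and $c_k^q \le H_k^p(\nu_k)$;
	\item if $k \ge \ell^q$ and $\nu \in A_k^q$, then $\nu \restrict a_k^p \in A_k^p$ and $H_k^q(\nu) \le H_k^p(\nu \restrict a_k^p)$;
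	\item $W^p \subseteq W^q$, and for all $i \in s^p$, $u_i^q \restrict (\gamma^p+1) = u_i^p / f^q(i)$.
\end{enumerate}
\end{definition}

By (2), $a_k^p = a_k^q \cap s^p$ for all $k \ge \ell^q$, so (4) makes sense. Transitivity follows from this equation and Lemma \ref{basiclabel}(3). In (5), the name $u_i^q$ is required to end-extend $u_i^p$ only along those sequences which extend $f^q(i)$.

\begin{notation}
Let $p$ be a condition of length $\ell$. The \emph{lower part} of $p$ is $c^p := \langle c_k^p : k < \ell \rangle$. It is a member of $\q^p := \prod_{k < \ell} \q(\rho_k^p)$, which has size at most $\kappa_{\ell-1}$. For $d \in \q^p$, let $p[d]$ be the condition obtained from $p$ by replacing $c^p$ with $d$.

A \emph{direct extension} of $p$ is a condition $q \le p$ of length $\ell$. Let $q \le^* p$ mean that $q$ is a direct extension of $p$ and $c^q = c^p$.
\end{notation}

If $q$ is a direct extension of $p$, then for all $i \in s^p$ we have $f^q(i) = f^p(i)$ and $u_i^q \restrict (\gamma^p+1) = u_i^p$. Moreover, $q \le^* p[c^q]$.

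\begin{notation}
Let $p$ have length $\ell$ and let $\nu = (\rho,x) \in A_\ell^p$. The condition $p \cat \nu$ of length $\ell+1$ is obtained from $p$ as follows. Discard $A_\ell^p$ and $H_\ell^p$, and let $\rho_\ell := \rho$ and $c_\ell := H_\ell^p(\nu)$. For each $i \in a_\ell^p$, replace $f^p(i)$ with $\sigma_i := f^p(i) \cat \langle x(i) \rangle$ and replace $u_i^p$ with $u_i^p / \sigma_i$.
\end{notation}

\begin{lemma}\label{onestep}
Let $p$ be a condition of length $\ell$.
\begin{enumerate}
	\item For all $\nu \in A_\ell^p$, $p \cat \nu$ is a condition below $p$;
	\item if $q \le p$ and $\ell^q > \ell$, then $q \le p \cat \nu$ for some $\nu \in A_\ell^p$;
	\item if $q$ is a direct extension of $p$ and $\nu \in A_\ell^q$, then $q \cat \nu$ is a direct extension of $p \cat (\nu \restrict a_\ell^p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing from $p$ to $p \cat \nu$ does not change the sets $a_k$ for $k > \ell$, so (1) follows from Lemma \ref{basiclabel}(2). For (2), use the pair $\nu_\ell$ of Definition \ref{order}(3). In both (2) and (3), clauses (1)--(4) of Definition \ref{order} are inherited from $q \le p$, and clause (5) follows from Lemma \ref{basiclabel}(3).
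\end{proof}

The next proposition is our counterpart of \cite[Proposition 1.13]{GK}. It allows us to strengthen $p \cat \nu$ without committing ourselves to the choice of $\nu$.

\begin{proposition}\label{mixing}
Let $p$ have length $\ell$, let $\nu = (\rho,x) \in A_\ell^p$, and let $r$ be a direct extension of $p \cat \nu$ such that $c^r \restrict \ell = c^p$. Then there is $q \le^* p$ satisfying:
\begin{enumerate}
	\item $a_\ell^q = a_\ell^p$ and $A_\ell^q = A_\ell^p$;
	\item $q \cat \nu = r$;
	\item for all $\nu' \in A_\ell^p$, the left components of $H_\ell^q(\nu')$ and $H_\ell^p(\nu')$ are equal unless $\nu' = \nu$, and their right components are equal unless $\nu'$ has first coordinate $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q$ have the same length, the same ordinals $\rho_k$, and the same lower part as $p$. Let $s^q := s^r$ and $f^q := f^p \cup (f^r \restrict (s^r \setminus s^p))$. All values of $f^r$ have length greater than $\ell$. Hence $a_\ell^q = a_\ell^p$, and $a_k^q = a_k^r$ for all $k > \ell$. For $k > \ell$, let $A_k^q := A_k^r$ and $H_k^q := H_k^r$.

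Let $A_\ell^q := A_\ell^p$. Write $c_\ell^r = (d_0,d_1)$. We obtain $H_\ell^q$ from $H_\ell^p$ by changing the left component at $\nu$ to $d_0$, and the right component at every pair with first coordinate $\rho$ to $d_1$. Since $c_\ell^r \le H_\ell^p(\nu)$ and the right component of $H_\ell^p$ depends only on the first coordinate, $H_\ell^q$ is pointwise below $H_\ell^p$.

Finally, let $\gamma^q := \gamma^r$ and $W^q := W^r$. For $i \in s^r \setminus s^p$ let $u_i^q := u_i^r$, and for $i \in s^p$ let
$$
u_i^q := u_i^p \cup (u_i^r \restrict (\gamma^p,\gamma^r]).
$$
The function $u_i^q$ agrees with $u_i^p$ up to $\gamma^p$ and with $u_i^r$ above $\gamma^p$. The requirements in Definitions \ref{labelling} and \ref{catalogue} at a limit point $\delta$ involve only a final segment of $\delta+1$. So $u_i^q$ is a labelling which obeys $W^q$. Its values extend $f^p(i)$, because $f^p(i) \subseteq f^r(i)$.

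Thus $q$ is a condition, $q \le^* p$, and (1) and (3) hold. For (2), consider $i \in s^p$. The value of $f$ at $i$ in both $p \cat \nu$ and $q \cat \nu$ is $f^r(i)$. Since $r \le p$, we have $u_i^r \restrict (\gamma^p+1) = u_i^p / f^r(i)$, and all values of $u_i^r$ extend $f^r(i)$. Therefore $u_i^q / f^r(i) = u_i^r$. The remaining parts of $q \cat \nu$ and $r$ are equal by construction.
\end{proof}

We close this section with the chain condition.

\begin{lemma}\label{cc}
The forcing poset $\p$ has size at most $\lambda$ and is $\lambda$-c.c.
\end{lemma}

\begin{proof}
By \textsf{GCH}, $(\mu^+)^\mu = \mu^+$ and $\lambda^\mu = \lambda$. So there are only $\mu^+$ many labellings and catalogues, there are at most $\mu^+$ many conditions with a given set $s$, and $|\p| \le \lambda$.

For a condition $p$ and $k \ge \ell^p$, let $L_k^p$ be the function on $A_k^p$ which gives the left component of $H_k^p$. Let $R_k^p$ be the partial function on $Z_k$ which gives the right component. Then $[L_k^p] \in \col(\kappa_{k-1}^+,\mu^+)$, and $R_k^p \subseteq V_{\kappa_k}$. Hence there are at most $\mu^+$ many possibilities for the sequence $\langle ([L_k^p],R_k^p) : k \ge \ell^p \rangle$.

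Suppose that $\lambda$ many conditions are given. By the $\Delta$-system lemma and the pigeonhole principle, we can find two of them, $p$ and $q$, such that:
\begin{itemize}
	\item they have the same length $\ell$, the same $\rho_k$ and $c_k$ for $k < \ell$, and the same catalogue;
	\item $[L_k^p] = [L_k^q]$ and $R_k^p = R_k^q$ for all $k \ge \ell$;
	\item $f^p(i) = f^q(i)$ and $u_i^p = u_i^q$ for all $i \in s^p \cap s^q$.
\end{itemize}
Define $r$ by keeping the common objects in the first item, letting $f^r := f^p \cup f^q$, and using the labellings of both $p$ and $q$. Then $a_k^r = a_k^p \cup a_k^q$ for $k \ge \ell$. Let $A_k^r$ be the set of $\nu \in O_k(a_k^r)$ such that $L_k^p(\nu \restrict a_k^p)$ and $L_k^q(\nu \restrict a_k^q)$ are defined and equal. By Lemma \ref{measures}(5), $A_k^r \in U_k(a_k^r)$. For $\nu \in A_k^r$, let $H_k^r(\nu)$ be the common value of $H_k^p(\nu \restrict a_k^p)$ and $H_k^q(\nu \restrict a_k^q)$. Then $r \le p, q$.
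\end{proof}

\section{Closure and cardinal preservation}

The main issue in this section is the preservation of $\mu^+$. The difficulty comes from Definition \ref{labelling}(1). At the limit of a long descending sequence we must add to each labelling an ordinal of large cofinality. That ordinal needs a long label, and this label has to be an initial segment of all labels which occur just below it.

For a condition of length $\ell$, the label $f(i)$ is long enough for sequences of length up to $\kappa_\ell$. This is exactly what we need in order to apply Proposition \ref{mixing} once for each member of $A_\ell$. Extensions by several steps are then handled by induction on the number of steps, so that longer sequences occur only where longer labels are available.

\begin{lemma}\label{limits}
Let $\theta$ be a limit ordinal and let $\langle p_\xi : \xi < \theta \rangle$ be a $\le^*$-descending sequence of conditions of length $\ell$. Assume that one of the following holds:
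\begin{itemize}
	\item[(a)] $\theta \le \kappa_{\ell-1}$;
	\item[(b)] $\theta \le \kappa_\ell$, the sets $a_\ell^{p_\xi}$ and $A_\ell^{p_\xi}$ do not depend on $\xi$, and for each $(\rho,x) \in A_\ell^{p_0}$, the componentwise union of $\langle H_\ell^{p_\xi}(\rho,x) : \xi < \theta \rangle$ is in $\q(\rho)$.
\end{itemize}
Then there is $q$ such that $q \le^* p_\xi$ for all $\xi < \theta$. In case (b), we can choose $q$ so that it has the same sets $a_\ell$ and $A_\ell$, and $H_\ell^q$ is given by these unions.
\end{lemma}

\begin{proof}
Let $q$ have the same length, ordinals $\rho_k$, and lower part as $p_0$. Let $f^q := \bigcup_\xi f^{p_\xi}$, so that $a_k^q = \bigcup_\xi a_k^{p_\xi}$ for all $k \ge \ell$. In case (b), define $A_\ell^q$ and $H_\ell^q$ as in the statement.

Consider any $k \ge \ell$ in case (a), or any $k > \ell$ in case (b). Then $\theta \le \kappa_{k-1}$, so $|a_k^q| < \kappa_k$. By Lemma \ref{measures}(1,3), the set
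$$
A_k^q := \{ \nu \in O_k(a_k^q) : \nu \restrict a_k^{p_\xi} \in A_k^{p_\xi} \textrm{ for all } \xi < \theta \}
$$
is in $U_k(a_k^q)$. For $\nu = (\rho,x) \in A_k^q$, let $H_k^q(\nu)$ be the componentwise union of the descending sequence $\langle H_k^{p_\xi}(\nu \restrict a_k^{p_\xi}) : \xi < \theta \rangle$. This is a member of $\q(\rho)$ whose right component depends only on $\rho$.

Let $\gamma^q := \sup_\xi \gamma^{p_\xi}$ and $W := \bigcup_\xi W^{p_\xi}$. For $i \in s^q$, let $v_i$ be the union of the labellings $u_i^{p_\xi}$, taken over those $\xi$ with $i \in s^{p_\xi}$. For each such $\xi$ we have $v_i \restrict (\gamma^{p_\xi}+1) = u_i^{p_\xi}$. If the ordinals $\gamma^{p_\xi}$ are eventually constant, let $W^q := W$ and $u_i^q := v_i$, and we are done.

Otherwise $\cf(\gamma^q) = \cf(\theta) \le \kappa_\ell$. Define
$$
W^q := W \cup \{ (\gamma^q, \{ v_i : i \in s^q \}) \}, \qquad u_i^q := v_i \cup \{ (\gamma^q,f^q(i)) \}.
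$$
Since $|s^q| \le \mu$, $W^q$ is a catalogue. The requirements on $u_i^q$ at ordinals below $\gamma^q$ are inherited from the conditions $p_\xi$. At $\gamma^q$, Definition \ref{labelling}(1) holds because $|f^q(i)| \ge \ell$, Definition \ref{labelling}(2) holds because all values of $v_i$ extend $f^q(i)$, and Definition \ref{catalogue} is witnessed by $w = v_i$. So $q$ is as required.
\end{proof}

Since $\kappa_{-1} = \omega$, every $\le^*$-descending $\omega$-sequence has a $\le^*$-lower bound.

The next two lemmas deal with lower parts. Call a set $\E \subseteq \p$ \emph{$*$-dense open below $p$} if $\E$ is closed under $\le^*$-extensions and every $q \le^* p$ has a $\le^*$-extension in $\E$.

\begin{lemma}\label{lowerparts}
Let $p$ have length $\ell$ and let $\theta \le \kappa_{\ell-1}$. Suppose that for each $\xi < \theta$, $d_\xi \le c^p$ in $\q^p$ and $\E_\xi$ is $*$-dense open below $p[d_\xi]$. Then there is $q \le^* p$ such that $q[d_\xi] \in \E_\xi$ for all $\xi < \theta$.
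\end{lemma}

\begin{proof}
Define a $\le^*$-descending sequence $\langle p_\xi : \xi \le \theta \rangle$ with $p_0 = p$, using Lemma \ref{limits}(a) at limit stages. Given $p_\xi$, we have $p_\xi[d_\xi] \le^* p[d_\xi]$. Fix $r \le^* p_\xi[d_\xi]$ in $\E_\xi$, and let $p_{\xi+1} := r[c^p]$. Then $p_{\xi+1} \le^* p_\xi$ and $p_{\xi+1}[d_\xi] = r$. Let $q := p_\theta$. For all $\xi < \theta$, $q[d_\xi] \le^* p_{\xi+1}[d_\xi]$, and so $q[d_\xi] \in \E_\xi$.
\end{proof}

\begin{lemma}\label{reduction}
Let $p$ have length $\ell$, and let $\mathcal{F}$ be a family of at most $\kappa_{\ell-1}$ many open subsets of $\p$. Then there is $q \le^* p$ such that for all $\D \in \mathcal{F}$, if $r \in \D$ is a direct extension of $q$, then $q[c^r] \in \D$.
\end{lemma}

\begin{proof}
For $\D \in \mathcal{F}$, let $\E_\D$ be the set of conditions which either belong to $\D$ or have no $\le^*$-extension in $\D$. This set is $*$-dense open below every condition. By Lemma \ref{lowerparts}, fix $q \le^* p$ such that $q[d] \in \E_\D$ for all $d \le c^p$ and $\D \in \mathcal{F}$. If $r \in \D$ is a direct extension of $q$, then $r \le^* q[c^r]$, and hence $q[c^r] \in \D$.
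\end{proof}

We now mix names along all one-step extensions at once.

\begin{proposition}\label{diagonal}
Let $p$ have length $\ell$, and let $\D \subseteq \p$ be closed under direct extensions. Then there is $q \le^* p$ such that for all $\nu \in A_\ell^q$, either $q \cat \nu \in \D$, or else $q \cat \nu$ has no direct extension $r \in \D$ with $c^r \restrict \ell = c^p$.

In particular, suppose that for all $p' \le^* p$ and $\nu \in A_\ell^{p'}$, the condition $p' \cat \nu$ has a $\le^*$-extension in $\D$. Then there is $q \le^* p$ such that $q \cat \nu \in \D$ for all $\nu \in A_\ell^q$.
\end{proposition}

\begin{proof}
Enumerate $A_\ell^p$ without repetitions as $\langle \nu_\xi : \xi < \theta \rangle$, where $\theta \le \kappa_\ell$. We define a $\le^*$-descending sequence $\langle p_\xi : \xi \le \theta \rangle$, all of whose members have the same sets $a_\ell$ and $A_\ell$. Let $p_0 := p$.

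Suppose that $p_\xi$ is defined. If $p_\xi \cat \nu_\xi$ has a direct extension $r \in \D$ with $c^r \restrict \ell = c^p$, then choose one, and use Proposition \ref{mixing} to obtain $p_{\xi+1} \le^* p_\xi$ with $p_{\xi+1} \cat \nu_\xi = r$. Otherwise let $p_{\xi+1} := p_\xi$.

At a limit stage we take the lower bound given by Lemma \ref{limits}(b). To see that the lemma applies, fix $\nu = (\rho,x) \in A_\ell^p$. By Proposition \ref{mixing}(3), the left component of $H_\ell(\nu)$ has been strengthened at most once. The right component has been strengthened only at steps $\xi$ such that $\nu_\xi$ has first coordinate $\rho$, apart from taking unions at earlier limit stages. By Lemma \ref{measures}(2) there are at most $\bar\rho^+$ many such steps. Hence the union of the right components has size at most $\bar\rho^+$, and it belongs to $\col(\bar\rho^{++},<\! \kappa_\ell)$.

Let $q := p_\theta$, and consider $\xi < \theta$. By Lemma \ref{onestep}(3), $q \cat \nu_\xi$ is a direct extension of $p_{\xi+1} \cat \nu_\xi$. If a condition $r$ was chosen at step $\xi$, then it follows that $q \cat \nu_\xi \in \D$. If not, then the second alternative holds, since any direct extension of $q \cat \nu_\xi$ is a direct extension of $p_\xi \cat \nu_\xi$. The last statement of the proposition is immediate from the first.
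\end{proof}

Our first application is the Prikry property.

\begin{proposition}\label{prikry}
For any sentence $\varphi$ in the forcing language, every condition has a direct extension which decides $\varphi$.
\end{proposition}

\begin{proof}
For $m < \omega$, let $\mathcal{U}_m$ be the set of conditions $r$ such that no extension of $r$ of length at most $\ell^r + m$ decides $\varphi$. Each $\mathcal{U}_m$ is closed under direct extensions. We must show that $\mathcal{U}_0$ is empty.

We first claim that if $p \in \mathcal{U}_0$ has length $\ell$, then there is $q \le^* p$ such that $q \cat \nu \in \mathcal{U}_0$ for all $\nu \in A_\ell^q$. For $d \le c^p$, let $\E_d$ be the set of $r \le^* p[d]$ such that for all $\nu \in A_\ell^r$, no direct extension $r'$ of $r \cat \nu$ with $c^{r'} \restrict \ell = d$ decides $\varphi$. By Lemma \ref{onestep}(3), $\E_d$ is closed under $\le^*$-extensions.

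Let us check that $\E_d$ is $*$-dense open below $p[d]$. Given $r_0 \le^* p[d]$, apply Proposition \ref{diagonal} to $r_0$ and the set of conditions deciding $\varphi$, obtaining $r_1 \le^* r_0$. Partition $A_\ell^{r_1}$ into three pieces, according to whether $r_1 \cat \nu$ forces $\varphi$, forces $\neg \varphi$, or does neither. Let $r \le^* r_1$ be the result of shrinking $A_\ell^{r_1}$ to the piece which is in the ultrafilter. If this is one of the first two pieces, then $r$ decides $\varphi$ by Lemma \ref{onestep}(2). That is impossible, as $r$ is a direct extension of $p$. So it is the third piece, and $r \in \E_d$ by the choice of $r_1$.

By Lemma \ref{lowerparts}, fix $q \le^* p$ such that $q[d] \in \E_d$ for all $d \le c^p$. If $r'$ is a direct extension of some $q \cat \nu$ and $d := c^{r'} \restrict \ell$, then $r'$ is a direct extension of $q[d] \cat \nu$, and so $r'$ does not decide $\varphi$. This proves the claim.

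Next we show by induction on $m$ that every $p \in \mathcal{U}_0$ has a $\le^*$-extension in $\mathcal{U}_m$. This is trivial for $m = 0$. Assume it for $m$, let $p \in \mathcal{U}_0$ have length $\ell$, and fix $q$ as in the claim. For all $q' \le^* q$ and $\nu \in A_\ell^{q'}$, the condition $q' \cat \nu$ is in $\mathcal{U}_0$, and hence has a $\le^*$-extension in $\mathcal{U}_m$. By Proposition \ref{diagonal}, there is $q' \le^* q$ such that $q' \cat \nu \in \mathcal{U}_m$ for all $\nu \in A_\ell^{q'}$. Since $q'$ is also in $\mathcal{U}_0$, Lemma \ref{onestep}(2) implies that $q' \in \mathcal{U}_{m+1}$.

Now suppose that $\mathcal{U}_0$ is nonempty. Then there is a $\le^*$-descending sequence $\langle p_m : m < \omega \rangle$ with $p_m \in \mathcal{U}_m$ for all $m$. It has a $\le^*$-lower bound by Lemma \ref{limits}, and no extension of this lower bound decides $\varphi$. This is a contradiction.
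\end{proof}

The second application will give the preservation of $\mu^+$.

\begin{proposition}\label{covering}
Let $\dot\alpha$ be a name for an ordinal and let $p \in \p$. Then there are $q \le^* p$ and a set $Y$ of size at most $\mu$ such that $q \Vdash \dot\alpha \in \check Y$.
\end{proposition}

\begin{proof}
For a condition $r$ and $m < \omega$, let $Y_m(r)$ be the set of ordinals $\beta$ such that some extension of $r$ of length $\ell^r + m$ forces that $\dot\alpha = \beta$. Let $\mathcal{V}_m$ be the set of $r$ such that $|Y_m(r)| \le \mu$. Then $\mathcal{V}_m$ is closed under direct extensions. We prove by induction on $m$ that every condition $r$ has a $\le^*$-extension in $\mathcal{V}_m$.

For $m = 0$, apply Lemma \ref{reduction} to $r$ and the set of conditions deciding $\dot\alpha$, obtaining $r' \le^* r$. Each member of $Y_0(r')$ is the value decided by $r'[d]$ for some $d \in \q^{r'}$, so $r' \in \mathcal{V}_0$. Assume the statement for $m$, and let $r$ have length $\ell$. By Proposition \ref{diagonal}, there is $r' \le^* r$ such that $r' \cat \nu \in \mathcal{V}_m$ for all $\nu \in A_\ell^{r'}$. By Lemma \ref{onestep}(2), $Y_{m+1}(r')$ is contained in the union of the at most $\kappa_\ell$ many sets $Y_m(r' \cat \nu)$. So $r' \in \mathcal{V}_{m+1}$.

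By Lemma \ref{limits}, we can now find $q \le^* p$ which is in $\mathcal{V}_m$ for all $m$. Let $Y := \bigcup_m Y_m(q)$.
\end{proof}

\begin{proposition}\label{cardinals}
The forcing poset $\p$ forces that $\mu = \aleph_\omega$ is a strong limit cardinal, $(\mu^+)^V = \aleph_{\omega+1}$, and $\lambda = \aleph_{\omega+2}$.
\end{proposition}

\begin{proof}
Let $G$ be a generic filter on $\p$. By Lemma \ref{onestep}(1), $G$ contains conditions of arbitrarily large length, so it determines a sequence $\langle \rho_k : k < \omega \rangle$. For each $\ell$, the restrictions to $\ell$ of the lower parts of the conditions in $G$ of length at least $\ell$ generate a filter $G_\ell$ on $\prod_{k < \ell} \q(\rho_k)$. This filter is $V$-generic, because a lower part can be strengthened freely.

We claim that for each $n$, every subset of $\kappa_n$ in $V[G]$ belongs to $V[G_{n+1}]$. Let $\dot y$ be a name for such a set, and let $p$ have length $\ell > n$. For $\alpha < \kappa_n$, let $\D_\alpha$ be the set of conditions which decide whether $\alpha \in \dot y$. Fix $q \le^* p$ as in Lemma \ref{reduction} for these sets. By Proposition \ref{prikry}, for each $\alpha$ the set of $d$ such that $q[d] \in \D_\alpha$ is dense below $c^q$ in $\q^q$. If $q \in G$, then $q[d] \in G$ for all $d \le c^q$ in $G_\ell$, and therefore
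$$
\dot y^G = \{ \alpha < \kappa_n : \exists d \in G_\ell \ (d \le c^q \textrm{ and } q[d] \Vdash \alpha \in \dot y) \} \in V[G_\ell].
$$
By density, it follows that $\dot y^G \in V[G_\ell]$ for some $\ell > n$. Now $\prod_{k \le n} \q(\rho_k)$ has size $\kappa_n$, and $\prod_{n < k < \ell} \q(\rho_k)$ is $\kappa_n^+$-closed in $V$. So $\dot y^G \in V[G_{n+1}]$ by Easton's lemma, which proves the claim.

The poset $\prod_{k \le n} \q(\rho_k)$ is $\kappa_n$-c.c., since it is the product of a L\'evy collapse of the inaccessible cardinal $\kappa_n$ with a poset of size less than $\kappa_n$. By the claim, in $V[G]$ each $\kappa_n$ is a cardinal and $2^{\kappa_n} < \mu$. The only cardinals of $V$ strictly between $\kappa_{n-1}$ and $\kappa_n$ which $\q(\rho_n)$ does not explicitly collapse are $\kappa_{n-1}^+$, $\bar\rho_n^+$, and $\bar\rho_n^{++}$. Hence $\mu$ is a strong limit and equals $\aleph_\omega$ in $V[G]$.

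If $\mu^+$ is not regular in $V[G]$, then its cofinality there is less than $\mu$. So some condition $p$ forces that $\dot h$ is a cofinal map from some $\kappa_n$ into $\mu^+$, and we may assume that $\ell^p > n$. For $\xi < \kappa_n$, let $\E_\xi$ be the set of conditions which force $\dot h(\xi)$ into some ground model set of size at most $\mu$. By Proposition \ref{covering}, $\E_\xi$ is $*$-dense open below $p$. By Lemma \ref{lowerparts} with $d_\xi = c^p$, some $q \le^* p$ is in every $\E_\xi$. Then $q$ forces that the range of $\dot h$ is bounded in $\mu^+$, which is a contradiction. Finally, $\lambda$ is preserved by Lemma \ref{cc}.
\end{proof}

\section{The Consistency Result}

Fix a generic filter $G$ on $\p$. In $V[G]$, define $W_G := \bigcup \{ W^p : p \in G \}$, and for each $i < \lambda$,
$$
t_i := \bigcup \{ f^p(i) : p \in G, \ i \in s^p \}, \qquad C_i := \bigcup \{ u_i^p[t_i] : p \in G, \ i \in s^p \}.
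$$

\begin{lemma}\label{generic}
The following statements hold in $V[G]$:
\begin{enumerate}
	\item for all $i < \lambda$ and $\beta < \mu^+$, there is $p \in G$ with $i \in s^p$ and $\gamma^p > \beta$;
	\item the functions $t_i$, for $i < \lambda$, are pairwise distinct members of $\prod_n \kappa_n$;
	\item if $p \in G$ and $i \in s^p$, then $C_i \cap (\gamma^p+1) = u_i^p[t_i]$;
	\item each $C_i$ is a club subset of $\mu^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any condition $p$. If $i \notin s^p$, then we can add $i$ to $s^p$ by letting $f(i)$ be the constant sequence $0$ of length $\ell^p$ and letting $u_i$ be empty. The sets $A_k$ and functions $H_k$ are replaced by their pullbacks under the restriction maps, using Lemma \ref{measures}(3). If $i \in s^p$ and $\alpha < \mu^+$ is a successor ordinal above $\gamma^p$, then we can extend $p$ by raising its height to $\alpha$, letting $W(\delta)$ be empty for $\gamma^p < \delta \le \alpha$, and adding the pair $(\alpha,f^p(i))$ to $u_i^p$. The resulting condition forces that $\alpha \in C_i$. This proves (1), and shows that $C_i$ is unbounded in $\mu^+$.

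Since $G$ contains conditions of arbitrarily large length, each $t_i$ has domain $\omega$. Suppose that $i \ne i'$ are in $s^p$, and fix $k \ge \ell^p$ such that both are in $a_k^p$. By Lemma \ref{measures}(4), we can shrink $A_k^p$ so as to force that $t_i(k) \ne t_{i'}(k)$. This proves (2).

If $q \le p$ are in $G$ and $i \in s^p$, then $f^q(i) \subseteq t_i$. By Definition \ref{order}(5) and Lemma \ref{basiclabel}(4),
$$
u_i^q[t_i] \cap (\gamma^p+1) = (u_i^p / f^q(i))[t_i] = u_i^p[t_i].
$$
As $G$ is a filter, (3) follows. By (1), (3), and Lemma \ref{basiclabel}(1), $C_i$ is closed.
\end{proof}

The point of the next proposition is that a wide subset of $C_i$, together with one entry of the catalogue, determines $t_i$.

\begin{proposition}\label{few}
In $V[G]$, every wide set $X \subseteq \mu^+$ is contained in $C_i$ for at most $\mu$ many $i < \lambda$.
\end{proposition}

\begin{proof}
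For $m < \omega$, let $X_m := \{ \alpha \in X : \cf^V(\alpha) > \kappa_m \}$. These sets decrease with $m$ and have empty intersection. They are nonempty because $X$ is wide in $V[G]$ and cofinalities in $V$ are at least as large as in $V[G]$. So among their minimal elements we can choose a strictly increasing sequence $\langle \alpha_n : n < \omega \rangle$ with $\alpha_n \in X_n$ for all $n$. Let $\delta := \sup_n \alpha_n$. By Proposition \ref{cardinals}, $\delta < \mu^+$.

Suppose that $X \subseteq C_i$. Fix $p \in G$ with $i \in s^p$ and $\gamma^p > \delta$, and let $u := u_i^p$. By Lemma \ref{generic}(3), for all $n$ we have $\alpha_n \in \dom(u)$ and $u(\alpha_n) \subseteq t_i$. By Definition \ref{labelling}(1), $|u(\alpha_n)| > n$. Now $\delta$ is a limit point of $\dom(u)$, and $u$ obeys $W^p$. Hence there is $w_i \in W^p(\delta) = W_G(\delta)$ such that $w_i(\alpha_n) = u(\alpha_n)$ for all large enough $n$.

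Thus for all large enough $n$, $w_i(\alpha_n)$ is an initial segment of $t_i$ of length greater than $n$. It follows that if $X$ is contained in both $C_i$ and $C_{i'}$, and $w_i = w_{i'}$, then $t_i = t_{i'}$, and so $i = i'$ by Lemma \ref{generic}(2). Therefore $i \mapsto w_i$ is an injection of $\{ i < \lambda : X \subseteq C_i \}$ into $W_G(\delta)$, which has size at most $\mu$.
\end{proof}

We have now proved the main result.

\begin{thm}\label{main}
Assume that \textsf{GCH} holds and there are infinitely many supercompact cardinals. Then there is a generic extension in which $\aleph_\omega$ is a strong limit, $2^{\aleph_\omega} = \aleph_{\omega+2}$, and there is a sequence $\langle C_i : i < \aleph_{\omega+2} \rangle$ of clubs of $\aleph_{\omega+1}$ such that every wide subset of $\aleph_{\omega+1}$ is contained in $C_i$ for at most $\aleph_\omega$ many $i$.
\end{thm}

\begin{proof}
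We use $V[G]$. By Lemma \ref{generic}(2), $2^\mu \ge \lambda$ in $V[G]$. By Lemma \ref{cc} and \textsf{GCH}, there are only $\lambda$ many nice names for subsets of $\mu$. The remaining assertions are Proposition \ref{cardinals}, Lemma \ref{generic}(4), and Proposition \ref{few}.
\end{proof}

The assumption of \textsf{GCH} is harmless for consistency, since the usual class forcing for obtaining it preserves supercompact cardinals. It remains to derive the answers to the two questions. In the next statement, all cardinals and cofinalities are those of the generic extension.

\begin{corollary}\label{answers}
In the model of Theorem \ref{main}:
\begin{enumerate}
	\item for any family $\mathcal{X}$ of at most $\aleph_{\omega+1}$ many subsets of $\aleph_{\omega+1}$, each of size less than $\aleph_\omega$, there is a club $C$ such that $C \cap X$ is not wide for any $X \in \mathcal{X}$;
	\item if $S \subseteq \aleph_{\omega+1} \cap \cof(\omega)$ and, for each $\delta \in S$, $X_\delta$ is a cofinal subset of $\delta$ of order type $\omega$ along which the cofinalities converge to $\aleph_\omega$, then there is a club $C$ such that $C \cap X_\delta$ is finite for all $\delta \in S$;
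	\item for any family of at most $\aleph_{\omega+1}$ many subsets of $\aleph_{\omega+1}$, each of size $\aleph_\omega$, there is a club which contains no member of the family;
	\item there is a family of $\aleph_{\omega+2}$ many clubs of $\aleph_{\omega+1}$ such that the intersection of any $\aleph_{\omega+1}$ many of them has size less than $\aleph_\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\mathcal{Y}$ be the collection of countable wide sets which are contained in some member of $\mathcal{X}$. As $\aleph_\omega$ is a strong limit, $|\mathcal{Y}| \le \aleph_{\omega+1}$. Each member of $\mathcal{Y}$ is contained in $C_i$ for at most $\aleph_\omega$ many $i$, so there is $i < \aleph_{\omega+2}$ such that $C_i$ contains no member of $\mathcal{Y}$. Since every wide set has a countable wide subset, $C := C_i$ works.

(2) Every infinite subset of $X_\delta$ is wide, so this follows from (1).

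For (3) and (4), observe that a closed set $D \subseteq \aleph_{\omega+1}$ of size at least $\aleph_\omega$ is wide. Indeed, for each $n$, the supremum of the first $\omega_n$ many elements of $D$ is a member of $D$ with cofinality $\omega_n$. A club which contains a set also contains its closure. Hence each set of size $\aleph_\omega$ is contained in $C_i$ for at most $\aleph_\omega$ many $i$, and (3) follows by counting as in (1). For (4), use the family $\{ C_i : i < \aleph_{\omega+2} \}$. It has size $\aleph_{\omega+2}$, because a club is wide and so occurs at most $\aleph_\omega$ many times in the sequence. The intersection of $\aleph_{\omega+1}$ many of its members is closed and not wide, and therefore has size less than $\aleph_\omega$.
\end{proof}

Statement (2) gives a negative answer to the question of Eisworth and Shelah, for all stationary sets $S$ at once. Statement (4) gives a negative answer to the question of Benhamou, Garti, and Poveda.

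\smallskip

\begin{center}\textsc{Concluding remarks}\end{center}

\smallskip

The bound on the cofinalities in an intersection of $\aleph_{\omega+1}$ many of the clubs $C_i$ cannot be made uniform. For each $n$, every club has a member of cofinality $\omega_n$, so $\aleph_{\omega+2}$ many of the clubs share such a member.

Some large cardinal assumption is necessary for Theorem \ref{main}. Every club contains a countable wide set, so the existence of the sequence $\langle C_i : i < \aleph_{\omega+2} \rangle$ implies that $\aleph_\omega^{\aleph_0} > \aleph_{\omega+1}$. The singular cardinals hypothesis therefore fails, and by Gitik \cite{gitikstrength} this has at least the consistency strength of a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$. We do not know whether that hypothesis is sufficient.

Finally, the proof of Proposition \ref{few} applies without change to the wide sets of any outer model of $V[G]$ in which $\mu$ and $\mu^+$ are still cardinals. In particular, the sequence of clubs retains its property after any $\omega_1$-c.c.\ forcing, so Corollary \ref{answers}(3,4) is also consistent with Martin's axiom and an arbitrarily large continuum.

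\end{document}
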